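# The $C$-sequence number and infinite products of Knaster posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** From a weakly compact cardinal we obtain a model with a strongly inaccessible cardinal $\kappa$ whose $C$-sequence number is $1$, and with a $\kappa$-Knaster poset whose countable power is not $\kappa$-c.c. This refutes a conjecture of Lambie-Hanson and Rinot. We also show that, with $C$-sequence number $1$, the productivity of the $\kappa$-Knaster property can first fail at any prescribed regular cardinal below $\kappa$.

## 1. Introduction

Let $\kappa$ be regular and uncountable. A poset is *$\kappa$-Knaster* if among any $\kappa$ of its conditions there are $\kappa$ which are pairwise compatible. This property is preserved by finite products. If $\kappa$ is weakly compact, it is preserved by all products of fewer than $\kappa$ factors. (All products in this paper have full support.)

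A *$C$-sequence* on $\kappa$ is a sequence $\vec C=\langle C_\varepsilon\mid\varepsilon<\kappa\rangle$ in which $C_\varepsilon$ is a closed subset of $\varepsilon$ with $\sup C_\varepsilon=\sup\varepsilon$. The following notions are due to Lambie-Hanson and Rinot [5, 6].

**Definition 1.1.**

1. $\chi(\vec C)$ is the least cardinal $\chi$ for which there is $\Delta\in[\kappa]^\kappa$ such that every proper initial segment of $\Delta$ is covered by $\chi$ members of $\vec C$. The set of infinite values of $\chi(\vec C)$ is denoted $\mathrm{Cspec}(\kappa)$.
2. The *$C$-sequence number* $\chi(\kappa)$ is $0$ if $\kappa$ is weakly compact. Otherwise it is the supremum of $\chi(\vec C)$ over all $C$-sequences on $\kappa$.
3. A colouring $c:[\kappa]^2\to\theta$ *witnesses* $\mathrm U(\kappa,\kappa,\theta,\chi)$ if the following holds. For every $\sigma<\chi$, every family $\mathcal A\subseteq[\kappa]^\sigma$ of $\kappa$ pairwise disjoint sets, and every $j<\theta$, there is $\mathcal B\in[\mathcal A]^\kappa$ such that $\min c[a\times b]>j$ whenever $a,b\in\mathcal B$ and $a$ lies entirely below $b$.

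Cox and Lücke [1] showed that the $\kappa$-Knaster property can be preserved by all products of fewer than $\kappa$ factors at an inaccessible cardinal which is not weakly compact. Lambie-Hanson and Lücke [4] proved that countable productivity already implies that $\kappa$ is weakly compact in $L$. Lambie-Hanson and Rinot [5] then used the principle $\mathrm U(\ldots)$ to refute countable productivity at every successor cardinal. In [6] they showed that it fails whenever $\chi(\kappa)>1$, and they conjectured that this is the only obstruction.

**Conjecture 1.2** ([6, Section 6])**.** *$\chi(\kappa)\le1$ if and only if $\mathbb K^\omega$ is $\kappa$-Knaster for every $\kappa$-Knaster poset $\mathbb K$.*

Our first theorem gives a counterexample. Recall that $c$ is *subadditive* if, for all $\alpha<\alpha'<\alpha''$,
$$c(\alpha,\alpha'')\le\max\{c(\alpha,\alpha'),c(\alpha',\alpha'')\}\quad\text{and}\quad c(\alpha,\alpha')\le\max\{c(\alpha,\alpha''),c(\alpha',\alpha'')\}.$$

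**Theorem 1.3.** *Let $\kappa$ be weakly compact. In some set-generic extension, $\kappa$ is strongly inaccessible, $\chi(\kappa)=1$, and for every infinite regular $\theta<\kappa$:*

1. *there is a subadditive witness to $\mathrm U(\kappa,\kappa,\theta,\kappa)$;*
2. *there is a $\kappa$-Knaster poset $\mathbb K$ such that $\mathbb K^\theta$ is not $\kappa$-c.c.*

The least number of $\kappa$-Knaster posets whose product fails to be $\kappa$-Knaster is at most $\kappa$. By regrouping factors, it is an infinite regular cardinal. The value $\kappa$ occurs in the model of [1]. Our second theorem shows that every other value is also compatible with $\chi(\kappa)=1$.

**Theorem 1.4.** *Let $\kappa$ be weakly compact and let $\theta<\kappa$ be infinite and regular. In some set-generic extension, $\kappa$ is strongly inaccessible, $\chi(\kappa)=1$, and:*

1. *every product of fewer than $\theta$ many $\kappa$-Knaster posets is $\kappa$-Knaster;*
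2. *there is a $\kappa$-Knaster poset $\mathbb K$ such that $\mathbb K^\theta$ is not $\kappa$-c.c.*

**Remark 1.5.**

1. The large cardinal hypothesis is necessary. If $\chi(\kappa)\le1$ then $\square(\kappa)$ fails [6], so $\kappa$ is weakly compact in $L$ [11].
2. By [6, Theorem D], a regular $\theta<\kappa$ belongs to $\mathrm{Cspec}(\kappa)$ exactly when $\mathrm U(\kappa,\kappa,\theta,\theta)$ has a *closed* witness. In Theorem 1.3 the spectrum is empty. So closedness cannot be omitted from that characterization, nor replaced by subadditivity, which is studied in [7].

Both proofs use Kunen's method [3] of passing to a model over which further forcing restores weak compactness. The models of $\chi(\kappa)=1$ in [6, Section 3] and [8, Theorem 2.6] are obtained in this way, with a Souslin tree as the restoring forcing. A Souslin tree will not do here. It preserves the $\kappa$-c.c. of Knaster posets, so in such a model their countable products are $\kappa$-c.c. We use instead a forcing of length $\kappa^+$. Weak compactness can be restored over each intermediate model, and the later coordinates recover selected consequences of it.

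For Theorem 1.3 we add a sequence of functions which cohere modulo finite sets, together with a tower of partial functions approximating a thread through it. For Theorem 1.4 we add a tree as in [3], and then generic embeddings of the tree into itself. These send pairs of nodes into prescribed open relations, in the spirit of Mycielski's perfect set theorem [9] and of Shelah's forcing in [10].

Section 2 collects some standard facts. Sections 3 and 4 contain the proof of Theorem 1.3, and Sections 5 and 6 that of Theorem 1.4.

## 2. The ground model

A poset is *${<}\kappa$-closed* if its decreasing sequences of length less than $\kappa$ have lower bounds. When $\kappa^{<\kappa}=\kappa$, every atomless ${<}\kappa$-closed poset of size $\kappa$ is forcing equivalent to $\mathrm{Add}(\kappa,1)$; see [2].

**Fact 2.1** (Silver's preparation; see [3, §3] and [2])**.** *If $\kappa$ is weakly compact, then there is a set-generic extension in which $2^\kappa=\kappa^+$, $\kappa$ is weakly compact, and $\mathrm{Add}(\kappa,1)$ preserves the weak compactness of $\kappa$.*

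From now on $V$ denotes such a model. We need two consequences of weak compactness.

**Fact 2.2** (Todorcevic [11, Theorem 1.8])**.** *If $\kappa$ is weakly compact and $\vec C$ is a $C$-sequence on $\kappa$, then there is $D\in[\kappa]^\kappa$ such that for every $\rho<\kappa$ there is $\varepsilon$ with $D\cap\rho=C_\varepsilon\cap\rho$.*

Such a set $D$ is necessarily a club. We write $H\subseteq^*A$ if $H\setminus A$ is bounded in $\kappa$.

**Lemma 2.3.** *Suppose $\kappa$ is weakly compact, $H_0\in[\kappa]^\kappa$, and $A_i\subseteq\kappa$ for $i<\kappa$. Then there is $H\in[H_0]^\kappa$ such that, for every $i$, either $H\subseteq^*A_i$ or $H\subseteq^*\kappa\setminus A_i$.*

*Proof.* For $s\in{}^{<\kappa}2$, let $H_s$ be the set of $x\in H_0$ such that $x\in A_i\leftrightarrow s(i)=1$ for all $i\in\operatorname{dom}s$. The $s$ with $|H_s|=\kappa$ form a $\kappa$-tree. Take a cofinal branch $b$, and let $H$ be the range of an increasing sequence of points $x_i\in H_{b\restriction i}$. ∎

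The *sum* of a family of posets is their disjoint union with a greatest element added. The next observation, also used in [5], is immediate.

**Lemma 2.4.** *Suppose $\theta<\kappa$, the posets $\mathbb K_j$ $(j<\theta)$ are $\kappa$-Knaster, and $\prod_{j<\theta}\mathbb K_j$ is not $\kappa$-c.c. Then their sum $\mathbb K$ is $\kappa$-Knaster and $\mathbb K^\theta$ is not $\kappa$-c.c.*

When a tree is used as a forcing notion, longer nodes are stronger. The length of a sequence $s$ is denoted $|s|$.

## 3. The first forcing and its basic properties

A *$\gamma$-class* is an equivalence class of ${}^\gamma2$ under equality modulo finite sets. If $L$ is a $\gamma$-class and $\gamma'\le\gamma$, then $L\restriction\gamma'=\{x\restriction\gamma'\mid x\in L\}$ is a $\gamma'$-class.

A partial function from $\gamma$ to $2$ *fits* $L$ if it is contained in a member of $L$. Equivalently, it disagrees with each member of $L$ at only finitely many points. In particular, if two functions with disjoint domains fit $L$, then so does their union.

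**Definition 3.1.** A condition in $\mathbb P$ is a triple $p=(\gamma_p,L_p,\langle g^p_\xi\mid\xi\in u_p\rangle)$ such that:

1. $\gamma_p<\kappa$ and $L_p$ is a $\gamma_p$-class;
2. $u_p\subseteq\kappa^+$ has size less than $\kappa$ and has a maximum;
3. each $g^p_\xi$ is a partial function from $\gamma_p$ to $2$ which fits $L_p$.

We let $q\le p$ if:

* (a) $\gamma_q\ge\gamma_p$ and $L_q\restriction\gamma_p=L_p$;
* (b) $u_q\supseteq u_p$, and $g^q_\xi\restriction\gamma_p=g^p_\xi$ for $\xi\in u_p$;
* (c) $g^q_\xi\restriction[\gamma_p,\gamma_q)\subseteq g^q_\eta$ whenever $\xi<\eta$ are in $u_p$.

Any condition can be extended by adding new coordinates which carry the empty function. It can also be extended by increasing $\gamma_p$ while leaving all the $g^p_\xi$ unchanged.

For $\beta<\kappa^+$, let $\mathbb P_\beta=\{p\in\mathbb P\mid\max u_p=\beta\}$. This poset has size $\kappa$. If $\beta\in u_p$, let $p\restriction\beta\in\mathbb P_\beta$ be the result of deleting the coordinates above $\beta$. Note that $p\le p\restriction\beta$.

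**Lemma 3.2.** *Suppose $\beta\in u_p$, $q\in\mathbb P_\beta$ and $q\le p\restriction\beta$. Let $h$ be a partial function on $[\gamma_p,\gamma_q)$ which fits $L_q$ and contains $g^q_\beta\restriction[\gamma_p,\gamma_q)$. Then there is $r\le p,q$ such that $g^r_\eta=g^p_\eta\cup h$ for all $\eta\in u_p$ above $\beta$.*

*Proof.* Obtain $r$ from $q$ by adding the coordinates $\eta\in u_p$ above $\beta$, with the stated values. These values fit $L_q$, so $r$ is a condition, and $r\le q$.

For $r\le p$ only (c) needs checking. If $\xi<\eta\le\beta$, it follows from $q\le p\restriction\beta$. If $\xi\le\beta<\eta$, then on $[\gamma_p,\gamma_q)$ we have $g^q_\xi\subseteq g^q_\beta\subseteq h$. If $\beta<\xi<\eta$, both functions equal $h$ on that interval. ∎

One can always take $h=g^q_\beta\restriction[\gamma_p,\gamma_q)$. Also, if $r$ extends two members of $\mathbb P_\beta$, then so does $r\restriction\beta$. Hence $\mathbb P_\beta$ is a complete suborder of $\mathbb P$.

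Let $G$ be $\mathbb P$-generic over $V$, and let $G_\beta=G\cap\mathbb P_\beta$.

**Lemma 3.3.** *$\mathbb P$ is $\kappa^+$-c.c. Every function from $\kappa$ to $V$ in $V[G]$ belongs to some $V[G_\beta]$.*

*Proof.* By the $\Delta$-system lemma, among any $\kappa^+$ conditions there are two which have the same $\gamma$ and $L$ and agree on their common coordinates. Their union extends both.

Given a name for a function on $\kappa$, fix maximal antichains deciding its values. Choose $\beta$ above all the coordinates of their members. A member of one of these antichains belongs to $G$ exactly when it has an extension in $G_\beta$. So the function can be computed in $V[G_\beta]$. ∎

Let $L_\gamma=L_p\restriction\gamma$, for any $p\in G$ with $\gamma_p\ge\gamma$, and let $g_\beta=\bigcup\{g^p_\beta\mid p\in G_\beta\}$. In $V[G_\beta]$ define
$$T^\beta=\bigcup_{\gamma<\kappa}\{t\in L_\gamma\mid g_\beta\restriction\gamma\subseteq t\}.$$
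This is a tree whose nodes belong to $V$, and each node has extensions on all higher levels.

**Lemma 3.4.** *$\mathbb P_\beta*\dot T^\beta$ is forcing equivalent to $\mathrm{Add}(\kappa,1)$.*

*Proof.* The pairs $(p,x)$ with $p\in\mathbb P_\beta$ and $g^p_\beta\subseteq x\in L_p$ form a dense set of size $\kappa$. This set is atomless, since we may increase $\gamma_p$ by one and append either digit to $x$. We show that it is ${<}\kappa$-closed.

Let $\langle(p_i,x_i)\mid i<\delta\rangle$ be decreasing, with $\delta<\kappa$. Put
$$\gamma=\sup_i\gamma_{p_i},\qquad x=\bigcup_ix_i,\qquad u=\bigcup_iu_{p_i}.$$
Let $L$ be the class of $x$. For $\xi\in u$, let $g^*_\xi$ be the union of the $g^{p_i}_\xi$.

Suppose $\xi\in u_{p_i}$. By (c), $g^*_\xi\restriction[\gamma_{p_i},\gamma)\subseteq g^*_\beta\subseteq x$. Moreover, $g^*_\xi\restriction\gamma_{p_i}$ disagrees with $x_i$ only finitely often. So $g^*_\xi$ fits $L$. Hence $(\gamma,L,\langle g^*_\xi\mid\xi\in u\rangle)$ is a condition, and together with $x$ it is a lower bound. ∎

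**Corollary 3.5.** *$\mathbb P$ adds no sequences of ordinals of length less than $\kappa$, so $\kappa$ is strongly inaccessible in $V[G]$. Over $V[G_\beta]$, the tree $T^\beta$ forces that $\kappa$ is weakly compact.*

## 4. Completing the proof of Theorem 1.3

We treat first the $C$-sequences and then the colourings. In each case an object from $V[G_\beta]$ is dealt with by the function $g_{\beta+1}$.

**Lemma 4.1.** *In $V[G]$, $\chi(\vec C)=1$ for every $C$-sequence $\vec C$ on $\kappa$.*

*Proof.* Choose $\beta$ with $\vec C\in V[G_\beta]$, and write $T=T^\beta$. In $V[G_\beta]$, let $\dot D$ be a $T$-name for a club as in Fact 2.2. Statements forced by nodes of $T$ refer to forcing over $V[G_\beta]$.

**Claim 4.2.** *For all $\gamma,\rho<\kappa$ there are $\alpha>\rho$ and $t\in T$, with $|t|\ge\gamma$, such that every $s\in T$ of length $|t|$ which agrees with $t$ on $[\gamma,|t|)$ forces $\alpha\in\dot D$.*

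*Proof.* For a finite $e\subseteq\gamma\setminus\operatorname{dom}g_\beta$, changing the digits in $e$ is an automorphism $\sigma_e$ of $T$. Let $b$ be a $T$-generic branch. Each $\sigma_e(b)$ is also generic, and it interprets $\dot D$ as a club $D_e\in V[G_\beta][b]$.

There are fewer than $\kappa$ sets $e$, and $\kappa$ is regular in this model. So some $\alpha>\rho$ lies in every $D_e$. For the same reason there is an initial segment $t$ of $b$, of length at least $\gamma$, such that every $\sigma_e(t)$ forces $\alpha\in\dot D$. Each node $s$ as in the claim is of the form $\sigma_e(t)$. ∎

Fix $p_0\in G$ such that $\beta,\beta+1\in u_{p_0}$ and $p_0\restriction\beta$ forces the above properties of $\dot D$. Put $g=g_{\beta+1}\restriction[\gamma_{p_0},\kappa)$ and
$$S_\gamma=\{s\in T\mid |s|=\gamma\text{ and }g\restriction\gamma\subseteq s\}.$$
By (c), the function $(g_\beta\restriction\gamma_{p_0})\cup g$ contains $g_\beta$. Its restriction to $\gamma$ fits $L_\gamma$, so $S_\gamma\neq\emptyset$. Also, if $\gamma'<\gamma$, then members of $S_\gamma$ restrict to members of $S_{\gamma'}$. Let
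$$\Delta=\{\alpha<\kappa\mid\text{for some }\gamma,\text{ every }s\in S_\gamma\text{ forces }\alpha\in\dot D\}.$$

We show by density that $\Delta$ is unbounded. Let $p\le p_0$ and $\rho<\kappa$. Find $q\le p\restriction\beta$ in $\mathbb P_\beta$, together with $\alpha$ and $t$, such that $\gamma_q\ge|t|$ and $q$ forces that $\alpha,t$ satisfy Claim 4.2 for $\gamma_p$ and $\rho$. Apply Lemma 3.2 with
$$h=\bigl(t\restriction[\gamma_p,|t|)\bigr)\cup\bigl(g^q_\beta\restriction[|t|,\gamma_q)\bigr).$$
The resulting condition forces that all members of $S_{|t|}$ agree with $t$ on $[\gamma_p,|t|)$. Hence it forces $\alpha\in\Delta$.

Finally, let $\rho<\kappa$. Since $\kappa$ is regular, there is $\gamma$ such that every $s\in S_\gamma$ forces each member of $\Delta\cap\rho$ into $\dot D$. Take such an $s$, and extend it to a node forcing $\dot D\cap\rho\subseteq C_\varepsilon$ for a specific $\varepsilon$. Then $\Delta\cap\rho\subseteq C_\varepsilon$. ∎

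Let $f_\alpha$ be the least member of $L_\alpha$ in a fixed ground model well-order of ${}^{<\kappa}2$. Thus any condition $q$ with $\gamma_q\ge\alpha$ decides $f_\alpha$.

For an infinite regular $\theta<\kappa$, let $\pi_\theta(\zeta)$ be the remainder of $\zeta$ modulo $\theta$. That is, $\pi_\theta(\zeta)<\theta$ and $\zeta=\theta\cdot\zeta'+\pi_\theta(\zeta)$ for some $\zeta'$. For $\alpha<\alpha'<\kappa$, define
$$c_\theta(\alpha,\alpha')=\max\{\pi_\theta(\zeta)\mid\zeta<\alpha,\ f_\alpha(\zeta)\ne f_{\alpha'}(\zeta)\}.$$
The set on the right is finite, and we take $\max\emptyset=0$.

**Lemma 4.3.** *In $V[G]$, $c_\theta$ is a subadditive witness to $\mathrm U(\kappa,\kappa,\theta,\kappa)$.*

*Proof.* If two of three functions differ at a point of their common domain, then the third differs from one of them there. This gives subadditivity.

Let $\sigma<\kappa$ be infinite and let $j<\theta$. Let $\mathcal A$ be a family of $\kappa$ pairwise disjoint nonempty subsets of $\kappa$, each of size at most $\sigma$. Choose $\beta$ with $\mathcal A\in V[G_\beta]$, and put $g=g_{\beta+1}$.

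**Claim 4.4.** *For every $\rho<\kappa$ there are $a\in\mathcal A$ and $\zeta\in\operatorname{dom}g$ such that $\rho<\zeta<\min a$, $\pi_\theta(\zeta)>j$, and $f_\alpha(\zeta)\ne g(\zeta)$ for all $\alpha\in a$.*

*Proof.* We argue by density. Suppose $\beta,\beta+1\in u_p$, $\gamma_p>\rho$, and $p\restriction\beta$ forces that $\dot{\mathcal A}$ is a family as above. Choose $Z\subseteq\kappa\setminus\gamma_p$ of size $\sigma^+$ on which $\pi_\theta$ has value $j+1$. Obtain $q_0$ from $p\restriction\beta$ by increasing $\gamma_p$ beyond $\sup Z$ without changing the partial functions.

Now find $q\le q_0$ in $\mathbb P_\beta$ and $a\in V$ such that $q$ forces $a\in\dot{\mathcal A}$, $\gamma_{q_0}<\min a$, and $\sup a<\gamma_q$. Then $Z$ is disjoint from $\operatorname{dom}g^q_\beta$, and $q$ decides $f_\alpha$ for all $\alpha\in a$.

Any two of these functions differ at only finitely many points of $Z$. So there is $\zeta\in Z$ at which they all take the same value $v$. Apply Lemma 3.2 with
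$$h=\bigl(g^q_\beta\restriction[\gamma_p,\gamma_q)\bigr)\cup\{(\zeta,1-v)\}.$$
The resulting condition forces that $a$ and $\zeta$ are as required. ∎

Choose pairs $(\zeta_i,a_i)$, for $i<\kappa$, as in the claim, with $\sup a_i<\zeta_{i'}$ whenever $i<i'$. Each $f_\alpha$ disagrees with $g$ only finitely often. Therefore
$$E(i')=\{i<i'\mid f_\alpha(\zeta_i)\ne g(\zeta_i)\text{ for some }\alpha\in a_{i'}\}$$
has size at most $\sigma$. Define $\varphi:\kappa\to\sigma^+$ recursively so that $\varphi(i')\notin\varphi[E(i')]$, and take $I\in[\kappa]^\kappa$ on which $\varphi$ is constant.

Suppose $i<i'$ are in $I$, $\alpha\in a_i$ and $\alpha'\in a_{i'}$. Then $i\notin E(i')$, so $f_{\alpha'}(\zeta_i)=g(\zeta_i)\ne f_\alpha(\zeta_i)$. Hence $c_\theta(\alpha,\alpha')\ge\pi_\theta(\zeta_i)>j$. ∎

*Proof of Theorem 1.3.* Work in $V[G]$. Lemma 4.3 gives (1). It also shows that $c_\omega$ has no homogeneous set of size $\kappa$, so $\kappa$ is not weakly compact. By Lemma 4.1, $\chi(\kappa)=1$.

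For (2) we follow [5]. For $j<\theta$, let $\mathbb K_j$ consist of the finite $a\subseteq\kappa$ such that $c_\theta>j$ on $[a]^2$, ordered by reverse inclusion. Given $\kappa$ conditions, pass to an increasing $\Delta$-system and apply Lemma 4.3 to the parts outside the root. This shows that $\mathbb K_j$ is $\kappa$-Knaster.

The conditions $\langle\{\alpha\}\mid j<\theta\rangle$, for $\alpha<\kappa$, form an antichain in $\prod_j\mathbb K_j$. Indeed, those given by $\alpha<\alpha'$ are incompatible at coordinate $c_\theta(\alpha,\alpha')$. Now apply Lemma 2.4. ∎

## 5. The second forcing and its basic properties

We return to $V$, fix an infinite regular $\theta<\kappa$, and write $\pi=\pi_\theta$.

For incomparable binary sequences $s,t$, let $\delta(s,t)$ be the first point at which they differ. For $j<\theta$, write $s\perp_jt$ if $s$ and $t$ are incomparable and $\pi(\delta(s,t))\ge j$. This relation is preserved when $s$ and $t$ are extended. Since $\pi(\xi+\zeta)\ge\pi(\zeta)$ for all $\xi,\zeta$, we also have
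$$s\perp_jt\implies r^\frown s\perp_jr^\frown t.\tag{5.1}$$

**Definition 5.1.** A condition in $\mathbb S_0$ is a set $T\subseteq{}^{\le\gamma}2$, where $\gamma<\kappa$ is infinite and additively indecomposable, such that:

1. $T$ is closed under initial segments;
2. $T$ contains $\langle0\rangle$, $\langle1\rangle$, and some sequence of length $\gamma$;
3. $s^\frown t\in T$ whenever $s,t\in T$ and $|s|<\gamma$.

We call $\gamma$ the *height* of the condition. The order is end-extension.

Every condition $T$ has a proper extension. Take $y\in T$ of length $\gamma$, and consider all initial segments of the sequences $s_1{}^\frown\cdots{}^\frown s_n{}^\frown y^\frown y^\frown\cdots$ with $s_1,\dots,s_n\in T$. They form a condition of height $\gamma\cdot\omega$.

We can iterate this while following a branch. At a limit stage, if $x$ is the branch followed, we use the sequences $s^\frown x$, for $s$ in the union, as the top level. Thus every condition has extensions of arbitrarily large height.

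From now on $T$ denotes the union of the generic filter, and $T_\gamma$ is its $\gamma$-th level. The tree $T$ has height $\kappa$ and is closed under concatenation. So each node has both immediate successors, and has extensions of all greater lengths.

**Definition 5.2.** Let $r\in T$. A symmetric set $R$ of pairs of incomparable nodes is *rich above $r$* if:

1. whenever $(s,t)\in R$, $s'\supseteq s$ and $t'\supseteq t$, we have $(s',t')\in R$;
2. for all $r'\supseteq r$ and $j<\theta$ there are $s,t\supseteq r'$ with $(s,t)\in R$ and $s\perp_jt$.

In this case $\mathbb Q(R,r)$ consists of the functions $h:T_\gamma\to T$, for $\gamma<\kappa$, such that:

* all values of $h$ extend $r$;
* $(h(s),h(t))\in R$ whenever $s\ne t$;
* $s\perp_jt$ implies $h(s)\perp_jh(t)$, for every $j<\theta$.

We call $\gamma$ the *level* of $h$. We let $h'\le h$ if the level of $h'$ is at least $\gamma$ and $h'(t)\supseteq h(t\restriction\gamma)$ for all $t\in\operatorname{dom}h'$.

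Replacing values of a condition by longer nodes gives a stronger condition. Note also that each relation $\perp_j$ is rich above every node.

Let $\langle\mathbb S_\beta\mid\beta\le\kappa^+\rangle$ be an iteration with supports of size less than $\kappa$ which begins with $\mathbb S_0$ and satisfies
$$\mathbb S_{\beta+1}=\mathbb S_\beta*\mathbb Q(\dot R_\beta,\dot r_\beta),$$
where $\dot R_\beta$ is forced to be rich above $\dot r_\beta$. The names will be specified after Corollary 5.5.

A condition $p$ consists of a tree $T^p\in\mathbb S_0$ and names $p(\xi)$, for $\xi$ in its support. We call $p$ *flat* if each $p(\xi)$ is the canonical name for a function $h^p_\xi$ from the top level of $T^p$ to itself.

Consider a decreasing sequence $\langle p_i\mid i<\lambda\rangle$ of flat conditions, where $\lambda<\kappa$ is a limit ordinal and $p_i$ has height $\gamma_i$. If the heights are eventually constant, then so is each coordinate, and the eventual values form a flat lower bound.

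Otherwise, let $\gamma=\sup_i\gamma_i$ and $T^-=\bigcup_iT^{p_i}$. Let $B$ be the set of $x\in{}^\gamma2$ all of whose proper initial segments lie in $T^-$. For $\xi$ in the union of the supports, define $\hat h_\xi:B\to B$ by
$$\hat h_\xi(x)=\bigcup_ih^{p_i}_\xi(x\restriction\gamma_i),$$
where $i$ ranges over the indices for which $\xi$ is in the support of $p_i$. Let $W$ be the monoid of maps from $B$ to $B$ generated by the $\hat h_\xi$ and by the maps $x\mapsto s^\frown x$ for $s\in T^-$. By (5.1) and Definition 5.2, every member of $W$ preserves every relation $\perp_j$.

**Lemma 5.3.** *In this situation, for every nonempty $Y\subseteq B$ there is a flat lower bound of height $\gamma$ whose top level is $W[Y]=\{w(y)\mid w\in W,\ y\in Y\}$ and whose support is the union of the supports.*

*Proof.* Let $T^q=T^-\cup W[Y]$, which is a condition in $\mathbb S_0$, and let $h^q_\xi=\hat h_\xi\restriction W[Y]$. We check by induction on $\xi$ that $q\restriction\xi$ is a condition below every $p_i\restriction\xi$.

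At a coordinate $\xi$ of the support, let $x\ne y$ be in $W[Y]$. For large $i$ we have $x\restriction\gamma_i\neq y\restriction\gamma_i$, and $p_i\restriction\xi$ forces the requirements of Definition 5.2 for these two nodes and $h^{p_i}_\xi$. These requirements pass to extensions. So $q\restriction\xi$ forces that $h^q_\xi$ is a condition. By its definition it extends all the $h^{p_i}_\xi$. ∎

For $n\ge1$, let $\mathbb S^n_\beta$ consist of the tuples $(p,x_1,\dots,x_n)$ in which $p\in\mathbb S_\beta$ is flat and the $x_m$ are top nodes of $T^p$. We order it as a subset of $\mathbb S_\beta*\dot T^n$. By Lemma 5.3, it is ${<}\kappa$-closed.

**Lemma 5.4.** *The following hold for every $\beta\le\kappa^+$.*

1. *The flat conditions are dense in $\mathbb S_\beta$.*
2. *$\mathbb S_\beta$ adds no sequences of ordinals of length less than $\kappa$.*
3. *$\mathbb S_\beta$ forces the following. If $R$ is rich above $r$, $h\in\mathbb Q(R,r)$, and $\gamma<\kappa$ is at least the level of $h$, then $h$ has an extension of level $\gamma$ whose values have length at least $\gamma$.*

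*Proof.* We first derive (2) and (3) from (1). By (1), $\mathbb S^1_\beta$ is dense in $\mathbb S_\beta*\dot T$. This gives (2).

For (3), it suffices to find, for each $r'\supseteq r$, a condition of level $\gamma$ whose values extend $r'$. Indeed, suppose $h$ has level $\gamma'$, and for $t\in T_{\gamma'}$ let $e^t$ be such a condition for $r'=h(t)$. Then $s\mapsto e^{s\restriction\gamma'}(s)$ extends $h$, and its values can be lengthened.

So let $p_0$ be a flat condition of height greater than $\gamma$ and $|r'|$ which forces that $\dot R$ is rich above $r'$. For $\zeta\le\gamma$ we build decreasing flat conditions $p_\zeta$, of strictly increasing heights, and maps $e_\zeta$ from $T_\zeta$ to the top level of $T^{p_\zeta}$.

* Let $e_0(\emptyset)$ extend $r'$.
* Given $p_\zeta$, use (1) and (2) to find $p_{\zeta+1}$ which decides, for every $t\in T_\zeta$, two extensions of $e_\zeta(t)$ related by both $\dot R$ and $\perp_{\pi(\zeta)}$. We may take them to be top nodes of $T^{p_{\zeta+1}}$. Call them $e_{\zeta+1}(t^\frown0)$ and $e_{\zeta+1}(t^\frown1)$.
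* At a limit $\zeta$, let $e_\zeta(t)=\bigcup_{\zeta'<\zeta}e_{\zeta'}(t\restriction\zeta')$. Obtain $p_\zeta$ from Lemma 5.3, with $Y$ the range of $e_\zeta$.

Then $p_\gamma$ forces that $e_\gamma$ is as desired.

We now prove (1) by induction on $\beta$. The case $\beta=0$ is trivial.

Suppose $\beta=\alpha+1$, and let $(p,\dot h)\in\mathbb S_\beta$. Using (1)–(3) for $\alpha$, choose decreasing flat $p_n\le p$, of heights $\gamma_n$, and functions $h_n\in V$ such that:

* $p_0$ forces $\dot h=h_0$, and $p_{n+1}$ forces that $h_{n+1}$ is a condition extending $h_n$;
* $\gamma_n$ exceeds the level of $h_n$ and the lengths of its values;
* $h_{n+1}$ has level $\gamma_n$, and its values have length at least $\gamma_n$.

The set $B$ associated with $\langle p_n\mid n<\omega\rangle$ is nonempty, and $\hat h(x)=\bigcup_nh_{n+1}(x\restriction\gamma_n)$ maps $B$ to $B$. Let $q$ be given by Lemma 5.3 for $Y=B$. As in the proof of that lemma, $q$ forces that $\hat h$ is a condition extending every $h_n$. So $(q,\hat h)$ is a flat extension of $(p,\dot h)$.

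Finally, suppose $\beta$ is a limit ordinal and $p\in\mathbb S_\beta$. We may assume that the support of $p$ is cofinal in $\beta$, so that $\operatorname{cf}\beta<\kappa$. Fix an increasing cofinal sequence $\langle\beta_i\mid i<\operatorname{cf}\beta\rangle$. We build a decreasing sequence of $(q_i,x_i)\in\mathbb S^1_{\beta_i}$ with $q_i\le p\restriction\beta_i$. At step $i$, take a flat lower bound of the earlier terms, append the remaining coordinates of $p\restriction\beta_i$, and apply the induction hypothesis. A flat lower bound of the whole sequence extends $p$. ∎

**Corollary 5.5.** *$\mathbb S_{\kappa^+}$ is $\kappa^+$-c.c. and preserves the strong inaccessibility of $\kappa$. For $\beta<\kappa^+$, in the extension by $\mathbb S_\beta$, the posets $T$ and $T\times T$ are ${<}\kappa$-distributive, and $T$ forces that $\kappa$ is weakly compact.*

*Proof.* Two flat conditions which have the same tree and agree on their common coordinates are compatible. So the chain condition follows from the $\Delta$-system lemma. Inaccessibility is preserved by Lemma 5.4(2).

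For $\beta<\kappa^+$, the poset $\mathbb S^n_\beta$ is atomless, ${<}\kappa$-closed, of size $\kappa$, and dense in $\mathbb S_\beta*\dot T^n$. Hence the latter is equivalent to $\mathrm{Add}(\kappa,1)$. ∎

For the rest of the paper, $G$ is $\mathbb S_{\kappa^+}$-generic and $G_\beta$ is its restriction to $\mathbb S_\beta$. By the chain condition, each subset of $\kappa$ in $V[G]$ lies in some $V[G_\beta]$. Richness and the posets $\mathbb Q(R,r)$ are absolute between these models.

Since $2^\kappa=\kappa^+$, the usual bookkeeping lets us choose the names so that every pair $(R,r)\in V[G]$, with $R$ rich above $r$, is used at unboundedly many stages.

**Lemma 5.6.** *In $V[G]$, for every $X\in[T]^\kappa$ and $j<\theta$ there are $s,t\in X$ with $s\perp_jt$. In particular, $T$ has no cofinal branch.*

*Proof.* Suppose not. Passing to the downward closure of $X$, we get a condition $p$ forcing that $\dot S\subseteq T$ is downward closed, meets every level, and contains no $\perp_j$-related pair.

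Choose decreasing flat $p_n\le p$, of heights $\gamma_n$, such that:

* $p_{n+1}$ decides $\dot S\cap T^{p_n}$;
* $T^{p_n}$ and the support of $p_n$ have size at most $|\gamma_{n+1}|$;
* the top level of $T^{p_{n+1}}$ contains a pairwise $\perp_j$-related set $Z_n$ with $|Z_n|>|\gamma_n|$.

The last requirement holds once $\gamma_{n+1}$ is large enough: branch off from a fixed top node at the positions $\zeta$ with $\pi(\zeta)=j$.

Let $\gamma,T^-,B,W$ be associated with this sequence, and let $S^-$ be the decided value of $\dot S\cap T^-$. Then $|W|\le|\gamma|$. Let
$$Z=\{z_0{}^\frown z_1{}^\frown\cdots\mid z_n\in Z_n\text{ for all }n\}\subseteq B.$$
The members of $Z$ are pairwise $\perp_j$-related by (5.1), and $|Z|>|\gamma|$ by König's inequality.

Each $w\in W$ preserves $\perp_j$. So there is at most one $z\in Z$ for which all proper initial segments of $w(z)$ lie in $S^-$. Choose $z\in Z$ for which this happens for no $w\in W$. The lower bound given by Lemma 5.3 for $Y=\{z\}$ forces $\dot S\cap T_\gamma=\emptyset$, a contradiction. ∎

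## 6. Completing the proof of Theorem 1.4

We work in $V[G]$. The generic embeddings will be used through the following lemma.

**Lemma 6.1.** *Suppose $R$ is rich above $r$, and $F:\mathbb Q(R,r)\to\mathbb Q(R,r)$ satisfies $F(h)\le h$ for all $h$. Then there are conditions $h_i$, for $i<\kappa$, of strictly increasing levels, such that $h_{i'}\le F(h_i)$ whenever $i<i'$.*

*Proof.* Choose a stage $\eta$ at which $(R,r)$ is used and such that $F\in V[G_\eta]$. By Lemma 5.4(3) and density, for every $\rho<\kappa$ the filter added at stage $\eta$ contains $F(h)$ for some $h$ whose level is at least $\rho$ and whose values have length at least $\rho$.

Choose $h_{i'}$ recursively in this way, with $\rho$ above the levels of all the earlier $F(h_i)$ and the lengths of their values. Then $h_{i'}$ is compatible with each earlier $F(h_i)$. By the choice of $\rho$, it extends each of them. ∎

We first construct the posets whose product fails the chain condition.

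**Lemma 6.2.** *For every $j<\theta$, every $X\in[T]^\kappa$ has a pairwise $\perp_j$-related subset of size $\kappa$.*

*Proof.* Choose $\beta$ with $X\in V[G_\beta]$. By Corollary 5.5, in that model there is a $T$-name $\dot b$ for a cofinal branch through the downward closure of $X$.

For $t\in T$, let $b_t$ be the longest sequence which $t$ forces to be an initial segment of $\dot b$. Since $T$ has no cofinal branch, $b_t$ is a node, and it has an extension in $X$. The map $t\mapsto b_t$ is monotone. Define
$$R^+=\{(s,t)\mid b_s\perp_jb_t\},\qquad R^-=\{(s,t)\mid b_s,b_t\text{ are incomparable}\}\setminus R^+.$$
Both relations are symmetric and closed under extension, and both consist of incomparable pairs.

Every pair $(s,t)$ has an extension in $R^+\cup R^-$. To see this, extend $s$ so that $b_s$ is longer than $b_t$. By the maximality of $b_t$, we may then extend $t$ to force that $\dot b(|b_t|)\ne b_s(|b_t|)$.

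We claim that $R^-$ is not rich above $\emptyset$. Suppose it is. For $h\in\mathbb Q(R^-,\emptyset)$ of level $\gamma$, obtain $F(h)$ by extending each value to decide $\dot b\restriction\gamma$. Let $\langle h_i\mid i<\kappa\rangle$ be given by Lemma 6.1. The nodes $b_{h_i(t)}$, for $i<\kappa$ and $t\in\operatorname{dom}h_i$, form a set of size $\kappa$. Any two of them have extensions $b_{h_{i'}(s')}$ and $b_{h_{i'}(t')}$ for a single $i'$. These extensions are not $\perp_j$-related, so neither are the original two nodes. This contradicts Lemma 5.6.

Hence there are $r$ and $j'$ such that no $\perp_{j'}$-related pair above $r$ lies in $R^-$. Every such pair then has an extension in $R^+$. It follows that $R^+$ is rich above $r$.

Given $h\in\mathbb Q(R^+,r)$, choose $t\in\operatorname{dom}h$ and $t',t''\supseteq h(t)$ with $(t',t'')\in R^+$. Obtain $F(h)$ by replacing the value $h(t)$ with $t''$, and choose $x(h)\in X$ extending $b_{t'}$. Then $x(h)\perp_jb_v$ for every value $v$ of $F(h)$.

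Apply Lemma 6.1 to this $F$. If $i<i'$, then $x(h_{i'})$ extends $b_v$ for some value $v$ of $F(h_i)$. So $x(h_i)\perp_jx(h_{i'})$. ∎

For $j<\theta$, let $\mathbb K_j$ now be the poset of finite pairwise $\perp_j$-related subsets of $T$, ordered by reverse inclusion.

**Lemma 6.3.** *Each $\mathbb K_j$ is $\kappa$-Knaster, and $\prod_{j<\theta}\mathbb K_j$ is not $\kappa$-c.c.*

*Proof.* No two nodes are $\perp_j$-related for all $j$. So the conditions $\langle\{t\}\mid j<\theta\rangle$, for $t\in T$, form an antichain in the product.

Now let $a_\alpha\in\mathbb K_j$ for $\alpha<\kappa$. After passing to a $\Delta$-system and removing the root, we may assume that the $a_\alpha=\{t^m_\alpha\mid m<n\}$ are pairwise disjoint and of size $n$. By $n$ applications of Lemma 6.2, we may assume that $t^m_\alpha\perp_jt^m_{\alpha'}$ for all $m$ and all $\alpha\ne\alpha'$.

Thin out once more, so that for each ordered pair $m\ne m'$, writing $\zeta_\alpha=\delta(t^m_\alpha,t^{m'}_\alpha)$, one of the following holds:

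* $\zeta_\alpha$ and $t^m_\alpha(\zeta_\alpha)$ are independent of $\alpha$;
* $\zeta_{\alpha'}>|t^m_\alpha|$ whenever $\alpha<\alpha'$.

Let $\alpha<\alpha'$ and $m\ne m'$. In either case $\delta(t^m_\alpha,t^m_{\alpha'})\ne\zeta_{\alpha'}$. So $t^m_\alpha$ and $t^{m'}_{\alpha'}$ first differ at the smaller of these two ordinals. Since $\pi$ is at least $j$ at both, $t^m_\alpha\perp_jt^{m'}_{\alpha'}$. Thus $a_\alpha\cup a_{\alpha'}\in\mathbb K_j$. ∎

It remains to deal with shorter products.

**Lemma 6.4.** *Let $\tau<\theta$, and let $d_k:[\kappa]^2\to2$ for $k<\tau$. Suppose that, for each $k$, every member of $[\kappa]^\kappa$ has a subset of size $\kappa$ which is $0$-homogeneous for $d_k$. Then some set of size $\kappa$ is $0$-homogeneous for all the $d_k$.*

*Proof.* Choose $\beta$ with $\langle d_k\mid k<\tau\rangle\in V[G_\beta]$. All names and forcing statements below refer to forcing with $T$ over $V[G_\beta]$.

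By Lemma 2.3 there is a name $\dot H_0$ for an unbounded subset of $\kappa$ such that, for all $x<\kappa$ and $k<\tau$, the value $d_k(x,y)$ is constant for large $y\in\dot H_0$. Let $\dot\ell_k(x)$ name this value. For $s\in T$ put
$$A_{s,k}=\{x<\kappa\mid\text{some extension of }s\text{ forces }\dot\ell_k(x)=1\}.$$
By Lemma 2.3 again, there is a name $\dot H$ for an unbounded subset of $\dot H_0$ which is almost contained in, or almost disjoint from, each $A_{s,k}$.

Say that a node *selects $x$ over $\gamma$* if $x>\gamma$ and the node forces $d_k(x',x)=\dot\ell_k(x')$ for all $x'<\gamma$ and $k<\tau$. Since $T$ preserves the regularity of $\kappa$, we have:

> $(*)$ Suppose $t$ forces $\dot H\subseteq^*A$ for each of fewer than $\kappa$ sets $A\in V[G_\beta]$. Then for every $\gamma<\kappa$, some extension of $t$ selects over $\gamma$ a point lying in all these sets.

Call an ordered pair $(t,s)$ of nodes

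* *$k$-good* if $t$ forces $\dot H\subseteq^*\kappa\setminus A_{s,k}$;
* *$k$-bad* if $t$ forces $\dot H\subseteq^*A_{s',k}$ for every $s'\supseteq s$.

Both properties are preserved under extension. By the choice of $\dot H$, a pair which is not $k$-bad has a $k$-good extension. Let $R_k$ be the set of incomparable pairs which are $k$-bad in at least one of their two orders.

**Claim 6.5.** *$R_k$ is not rich above any node.*

*Proof.* Suppose it is rich above $r$. Given $h\in\mathbb Q(R_k,r)$ of level $\gamma$, choose $t=t(h)\in T_\gamma$. Let $E$ be the set of $s\in T_\gamma$ for which $(h(t),h(s))$ is $k$-bad. By $(*)$, some extension of $h(t)$ selects over $\gamma$ a point
$$x(h)\in\bigcap_{s\in E}A_{h(s),k}.$$
Obtain $F(h)$ by extending $h(s)$, for each $s\in E$, to force $\dot\ell_k(x(h))=1$.

Take conditions $h_i$, of levels $\gamma_i$, as in Lemma 6.1. Write $t_i=t(h_i)$ and $x_i=x(h_i)$. Passing to a subsequence, assume $x_i<\gamma_{i'}$ for $i<i'$. The node selecting $x_{i'}$ extends $F(h_i)(t_{i'}\restriction\gamma_i)$. Hence, for $i<i'$,
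$$\bigl(h_i(t_i),\,h_i(t_{i'}\restriction\gamma_i)\bigr)\text{ is }k\text{-bad}\implies d_k(x_i,x_{i'})=1.\tag{6.1}$$

Choose $I\in[\kappa]^\kappa$ such that $\{x_i\mid i\in I\}$ is $0$-homogeneous for $d_k$. Consider the nodes which are extended by $t_i$ for $\kappa$ many $i\in I$. They form a subtree in which every node has extensions on all higher levels. By Lemma 5.6 it is not a chain. So it contains two distinct nodes $u,v$ on some level $\gamma_{i_0}$.

Since $(h_{i_0}(u),h_{i_0}(v))\in R_k$, we may assume that this pair is $k$-bad. Take $i<i'$ in $I$, both above $i_0$, with $t_i\supseteq u$ and $t_{i'}\supseteq v$. The pair in (6.1) extends $(h_{i_0}(u),h_{i_0}(v))$. Thus $d_k(x_i,x_{i'})=1$, a contradiction. ∎

By the claim, for each $k$ there is a dense open set of nodes $r$ with the following property: for some $j_k<\theta$, no $\perp_{j_k}$-related pair above $r$ lies in $R_k$. By distributivity, one node $r$ has this property for all $k<\tau$. Since $\theta$ is regular and $\tau<\theta$, we have $j=\sup_kj_k<\theta$.

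Thus no $\perp_j$-related pair above $r$ is $k$-bad for any $k$. So for each $k$ the $k$-good pairs are dense among the extensions of such a pair. By the distributivity of $T\times T$, we obtain:

> $(**)$ Every $\perp_j$-related pair above $r$ has an extension which is $k$-good for all $k<\tau$.

We now define a function $F$ on $\mathbb Q(\perp_j,r)$. Given $h$ of level $\gamma$, choose $t\in T_\gamma$ and $t',t''\supseteq h(t)$ with $t'\perp_jt''$. Obtain $h'$ from $h$ by replacing the value $h(t)$ with $t''$. Then $t'\perp_jh'(s)$ for every $s\in T_\gamma$.

For each $s\in T_\gamma$, consider the set of $t^*\supseteq t'$ for which there is $s^*\supseteq h'(s)$ such that $(t^*,s^*)$ is $k$-good for all $k$. By $(**)$, this set is dense and open among the extensions of $t'$. Choose $t^*$ lying in all these sets, with witnesses $s^*$, and put $F(h)(s)=s^*$.

By $(*)$, some extension of $t^*$ selects over $\gamma$ a point $x(h)$ lying in none of the sets $A_{s^*,k}$. So every value of $F(h)$ forces $\dot\ell_k(x(h))=0$ for all $k$.

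Take $\langle h_i\mid i<\kappa\rangle$ as in Lemma 6.1, thinned out so that the level of $h_{i'}$ exceeds $x(h_i)$ whenever $i<i'$. For $i<i'$, the node selecting $x(h_{i'})$ extends a value of $F(h_i)$. Therefore $d_k(x(h_i),x(h_{i'}))=0$ for all $k<\tau$. ∎

*Proof of Theorem 1.4.* Finite products of $\kappa$-Knaster posets are $\kappa$-Knaster, so the case $\theta=\omega$ follows from Theorem 1.3. For $\theta>\omega$ we use the model $V[G]$ of this section.

For (1), let $\langle p_x\mid x<\kappa\rangle$ be conditions in a product of $\tau<\theta$ many $\kappa$-Knaster posets. Let $d_k(x,y)=0$ if and only if $p_x(k)$ and $p_y(k)$ are compatible. Lemma 6.4 yields $\kappa$ pairwise compatible conditions among the $p_x$.

Clause (2) follows from Lemmas 6.3 and 2.4.

Since $\theta>\omega$, clause (1) shows that the $\kappa$-Knaster posets are closed under countable powers. By [6, Theorem A(1)], this implies $\chi(\kappa)\le1$. Finally, $T$ is a $\kappa$-Aronszajn tree by Lemma 5.6. So $\kappa$ is not weakly compact, and $\chi(\kappa)=1$. ∎
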